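# Twisted vortex lattice between the fractional and integer lattices in coherently coupled two-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the Rabi coupling $\omega_R$ turns a lattice of fractional vortices into the integer Abrikosov lattice. We work in the lowest Landau level and minimize over all periodic states, with no restriction on the cell. Let $t=\omega_R/(g_{12}\bar n)$, where $\bar n$ is half the mean total density. We prove that 1) in the limit of weak intercomponent repulsion there are exactly three phases, with boundaries $t_1=0.1053\ldots$ and $t_2=0.1282\ldots$ given in closed form, 2) in the middle phase the two vortex lattices are spontaneously twisted by $21.8^\circ$, so that each cell holds one integer vortex and six dimers, and 3) for every $0<g_{12}\le 2g$ the dimers collapse exactly into integer vortices at a finite critical coupling, which tends to $t_2$ as $g_{12}/g\to0$.

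---

Condensates with several components support vortices that wind in one component only and carry a fraction of the circulation quantum. They arise in multi-gap superconductors, in superfluid $^3$He and in atomic Bose-Einstein condensates (BECs). In a mixture of two hyperfine states a Rabi drive locks the relative phase, and it binds two such vortices into a dimer [1,2].

Without the drive, rotation produces two interlaced vortex lattices. Mueller and Ho found their shapes [3], and Luo and Wei proved that classification within the class of two translates of one Bravais lattice [4]. Cipriani and Nitta followed these lattices numerically as the drive was increased [5]. They found multi-dimer bound states, then dimers, and then an exchange of partners on the way to the integer lattice. Mencia Uranga and Lamacraft computed infinite dimer lattices and described tightly bound dimers as quadrupoles [6]. Complete overlap of the two components was seen numerically in [2]. In a related double-layer model with pair tunnelling, Zhai et al. compared coincident and staggered lattices of a common orientation [7]. These studies of coherent coupling rest on numerical minimization or on an ansatz.

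For one component an ansatz is no longer needed. The sharp Gaussian minorant constructed by OpenAI [8] implies that the triangular lattice is optimal among all lowest Landau level (LLL) states. This was shown by Di Fratta and Slastikov [9] and by Cheng [10], who also classified the periodic minimizers. Crystallization in a trap is proved in [11].

In this Letter we solve the Rabi-coupled problem at weak intercomponent repulsion. The answer contains a phase that is absent from the phase diagram of [5] and that no ansatz with a common orientation can describe. The proofs are in the Appendix.

We take the Gross-Pitaevskii energy of [5], with $g_1=g_2=g$ and $g_{12}=\delta g$, in the homogeneous LLL limit. Lengths are scaled so that each component has one vortex per unit area. An LLL field is then $e^{-\pi|z|^2/2}$ times an entire function, and the magnetic translations are

$$T_a\psi(z)=e^{i\pi a\wedge z}\psi(z-a),\qquad a\wedge z=\mathrm{Im}(\bar az).$$

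A *state* is a pair of LLL fields $(\psi_1,\psi_2)$ that are eigenfunctions, with common eigenvalues, of the translations in some period lattice. The cell may have any shape and any integer area. Write $n_\alpha=|\psi_\alpha|^2$ and $\langle\cdot\rangle$ for the cell average, and impose $\langle n_1+n_2\rangle=2$. The energy density in units of $g\bar n^2$ is

$$\mathcal E=\Big\langle \tfrac12(n_1^2+n_2^2)+\delta\,n_1n_2\Big\rangle-2wm,\qquad m=\mathrm{Re}\langle\bar\psi_1\psi_2\rangle,\qquad w=\frac{\omega_R}{g\bar n}=t\delta. \tag{1}$$

We call $m$ the coherence, and $e(\delta,w)$ the infimum of $\mathcal E$ over all states and all cells.

Let $\Lambda$ be the triangular lattice with cell area one. Its spacing $d$ satisfies $d^2=2/\sqrt3$. With $s_0$ the centre of a lattice triangle and $\xi=e^{-2\pi/\sqrt3}$, define

$$\begin{aligned}
\beta&=\sum_{\lambda\in\Lambda}e^{-\pi|\lambda|^2}=1+6\xi+6\xi^3+6\xi^4+\dots\approx1.159595,\\
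\beta_H&=\sum_{\lambda\in\Lambda}e^{-\pi|\lambda+s_0|^2}=1-3\xi+6\xi^3-3\xi^4+\dots\approx0.920371,\\
\beta_7&=\sum_{\lambda\in\Lambda}e^{-7\pi|\lambda|^2}=1+6\xi^7+\dots\approx1+6\times10^{-11}.
\end{aligned}$$

An *Abrikosov field* is an LLL field of mean density one that is periodic in modulus and vanishes simply on a rotated and translated copy of $\Lambda$. Three pairs of Abrikosov fields compete.

| Pair | Second lattice relative to the first | Cell area | $\langle n_1n_2\rangle$ | $m$ | Optimal for |
|---|---|---|---|---|---|
| Honeycomb | shifted to the triangle centres | 3 | $\beta_H$ | $0$ | $t<t_1$ |
| Twisted | rotated by $\pm\arccos\frac{13}{14}\approx\pm21.8^\circ$ about a common vortex | 7 | $\beta_7$ | $1/\sqrt7$ | $t_1<t<t_2$ |
| Integer | identical, $\psi_1=\psi_2$ | 1 | $\beta$ | $1$ | $t>t_2$ |

In the twisted pair the relative phase is the one that maximizes $m$. The lowest of the three energies is $\beta+\delta\,\Phi(t)$, where

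$$\Phi(t)=\min\Big\{\beta_H,\ \beta_7-\frac{2t}{\sqrt7},\ \beta-2t\Big\}.$$

Its two corners are

$$t_1=\frac{\sqrt7}{2}(\beta_7-\beta_H)\approx0.10534,\qquad t_2=\frac{\beta-\beta_7}{2(1-1/\sqrt7)}\approx0.12828. \tag{2}$$

**Theorem 1.** *For every $t>0$, as $\delta\downarrow0$,*

$$e(\delta,t\delta)=\beta+\delta\,\Phi(t)+o(\delta).$$

*Let $t\ne t_1,t_2$, and take any sequence of states, on arbitrary cells, with $\delta\to0$ and $\mathcal E\le\beta+\delta\Phi(t)+o(\delta)$. Fix $R,\epsilon>0$. The fraction of points around which the state is, on a disc of radius $R$, uniformly within $\epsilon$ of a pair of the type listed in the table tends to one. The coherence tends to $0$, $1/\sqrt7$ or $1$ accordingly.*

All three pairs fit on a hexagonal cell of area 21. The theorem therefore applies to the exact ground states on every supercell of that cell, uniformly in its size.

For $t<t_1$ the fractional vortices form the honeycomb of [3]. Its cell contains six vortices, as many as a hexamer of [5]. The relative phase, which fixes the pattern of domain walls, is not selected at this order.

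For $t_1<t<t_2$ the lattices twist. A generic rotation removes the coherence, just as a shift does. But if the two lattices share one site in $\Sigma$, the coherence can be as large as $\Sigma^{-1/2}$, while their densities remain almost uncorrelated. The smallest nontrivial value is $\Sigma=7$, and it beats both aligned pairs. Each cell then holds one integer vortex surrounded by a chiral ring of six dimers of length $d/\sqrt7$. Imposing a common orientation would give a single transition at $t=(\beta-\beta_H)/2\approx0.1196$, which lies inside the twisted phase.

At larger $t$ the approach to the integer lattice, of energy $e_I=(1+\delta)\beta-2w$, ends exactly.

**Theorem 2.** *For $0<\delta\le2$ there is a finite $w_c(\delta)$ with the following property. If $w>w_c$, every state has $\mathcal E\ge e_I$, with equality only when $\psi_1=\psi_2$ is an Abrikosov field. If $w<w_c$, some state has $\mathcal E<e_I$. The function $w_c$ is convex, and*

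$$t_2\,\delta\le w_c(\delta)\le\frac\beta2\,\delta,\qquad \lim_{\delta\downarrow0}\frac{w_c(\delta)}{\delta}=t_2,\qquad w_c(2)=\beta .$$

The limit does not follow from Theorem 1, which allows a small density of dimers to survive beyond $t_2$. Excluding them requires the sharp inequality of Lemma 6 below.

These results justify, at weak repulsion, the use of $\omega_R/\delta$ as the control parameter in [5]. The simulations there were done in a trap and outside the LLL regime, so the theorems do not contradict them.

In conclusion, the weak-coupling route from fractional to integer vortices is a staircase with coherence $0$, $1/\sqrt7$ and $1$, and the integer lattice is reached at a finite Rabi coupling. The twisted phase would appear as two hexagons of Bragg peaks $21.8^\circ$ apart, and $m$ is the population imbalance after a $\pi/2$ pulse. Three questions remain open. Our proof gives no explicit range of $\delta$ for the twisted phase. It shows that the steps have width $o(1)$ in $t$, but not that they are discontinuities of the infinite system at fixed $\delta>0$. It also does not determine the patterns below $w_c$ in the square-lattice range of $\delta$.

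## Acknowledgements

The proofs rely on the computer-assisted theorem of [8] and on its application to one component in [9,10]. The idea of deriving rigidity from the integrality of the contact radii is taken from the periodic case in [10]. The coincidence lattice $\Sigma=7$ is classical in crystallography, and the overlap $\Sigma^{-1/2}$ is a version of the familiar overlap between stabilizer states.

## Appendix

Here we prove the two theorems. Constants $C$ never depend on the state or the cell.

**Fourier identities.** Put $\hat f(q)=\int f(x)e^{2\pi i\,q\wedge x}d^2x$, and note that $T_aT_b=e^{i\pi a\wedge b}T_{a+b}$. For square-integrable LLL fields let $A_{\phi\psi}(q)=(\phi,T_q\psi)$. We use two standard facts [12]. The first is

$$\widehat{\bar\phi\psi}=e^{-\pi|q|^2/2}A_{\phi\psi}. \tag{A1}$$

The second is Moyal's formula $\int T_kOT_{-k}\,d^2k=\mathrm{tr}\,O$ for operators $O$ of rank one.

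Write $A=A_{\psi\psi}$ and

$$G(a,k)=A(a+k)A(a-k)=(\psi,T_aT_k\psi)(\psi,T_aT_{-k}\psi).$$

Since $e^{2\pi i\,y\wedge k}T_k=T_yT_kT_{-y}$, Moyal's formula with $O=T_{-y}|\psi)(\psi|T_a$ gives

$$\int e^{2\pi i\,y\wedge k}G(a,k)\,d^2k=G(a,y). \tag{A2}$$

For fields of polynomial growth, $A_{\phi\psi}$ is a tempered distribution. Indeed $T_q\psi(x)=e^{2\pi i\,q\wedge x}(T_{-x}\psi)(-q)$, so integration against a Schwartz function of $q$ gives a rapidly decaying function of $x$. Approximating each field by the LLL projections of its restrictions to large discs extends (A1) and (A2) to such fields.

Let $\mathcal A$ be the set of Abrikosov fields. It is compact under locally uniform convergence. Each $\theta\in\mathcal A$ satisfies $T_\lambda\theta=\rho(\lambda)\theta$ for $\lambda$ in a rotated copy $\Lambda_\theta$ of $\Lambda$, and

$$|\theta|^2=\sum_{\lambda\in\Lambda_\theta}e^{-\pi|\lambda|^2/2}\rho(\lambda)e^{-2\pi i\lambda\wedge x}. \tag{A3}$$

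If $\theta(0)=0$, then $\theta$ is a Gaussian times the Weierstrass sigma function, and $\rho$ equals $+1$ on $2\Lambda_\theta$ and $-1$ elsewhere. We often use that $q\wedge\Lambda_\theta\subset\mathbb Z$ holds exactly when $q\in\Lambda_\theta$.

**Quoted results.**

(i) There is a real radial Schwartz function $f$ such that $e^{-\pi|q|^2}-f$ and $\hat f$ are nonnegative, vanish on $\Lambda\setminus\{0\}$, and are positive unless $|q|^2/d^2$ is a positive integer. The construction is in [8]. For the strict form see [10, Proposition 4.3].

(ii) A nonzero periodic LLL field has $\langle n^2\rangle\ge\beta\langle n\rangle^2$ [9,10], with equality only for multiples of Abrikosov fields [10, Theorem 6.2].

(iii) The function $s\mapsto\sum_{\lambda\in\Lambda}e^{-\pi|\lambda+s|^2}$ is minimal precisely at the triangle centres [13].

Set $W=e^{-\pi|q|^2}-f+\hat f\ge0$ and $Z=\{W=0\}$. Poisson summation gives $W(0)=\beta$. For a periodic field, $A$ is a sum of point masses $\rho(q)=\langle\bar\psi T_q\psi\rangle$. The part of (A2) at $a=0$ says that $\sum(f-\hat f)|\rho|^2=0$. Parseval's formula then gives, as in [9,10],

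$$D[\psi]:=\langle n^2\rangle-2\beta\langle n\rangle+\beta=\sum_qW(q)\,|\rho(q)-\mathbf 1_{q=0}|^2. \tag{A4}$$

For a state put

$$D=D[\psi_1]+D[\psi_2],\quad v=\psi_1-\psi_2,\quad X=(n_1-n_2)^2,\quad U_t=n_1n_2-2t\,\mathrm{Re}\,\bar\psi_1\psi_2.$$

The energy has the two exact forms

$$\mathcal E=\beta+\tfrac12D+\delta\langle U_t\rangle=e_I+\tfrac{1+\delta}{2}D-\tfrac\delta2\langle X\rangle+w\langle|v|^2\rangle. \tag{A5}$$

**Local structure.** We first extend (ii) to fields that are not assumed periodic.

**Lemma 1.** *A bounded LLL field for which $\widehat{n-1}$ is supported in $Z$ is an Abrikosov field.*

*Proof.* Let $\kappa(q)=e^{2\pi i|q|^2/d^2}$. We first show that $\kappa A=A$, by the classical argument for spectral synthesis on a circle [14]. Since $\kappa(0)=1$, it suffices by (A1) to show that $\widehat{n-1}$ annihilates every $\varphi\in C_c^\infty$ that vanishes on the circles $|q|^2\in d^2\mathbb N$. The pairing is unchanged if $\varphi$ is cut off to an $\epsilon$-neighbourhood of these circles. The resulting function obeys

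$$\|\hat\varphi_\epsilon\|_1\le C\|\varphi_\epsilon\|_2^{1/2}\|\Delta\varphi_\epsilon\|_2^{1/2}=O(\epsilon^{3/4}\epsilon^{-1/4}).$$

As $n$ is bounded, the pairing vanishes.

Thus $G$ is unchanged on multiplication by $\kappa(a+k)\bar\kappa(a-k)=e^{2\pi i\,b\wedge k}$, where $b=-2\sqrt3\,ia$. By (A2), $G(a,k+b)=G(a,k)$. For $S=\operatorname{supp}A$ this means

$$p,q\in S\ \Longrightarrow\ p\pm i\sqrt3\,(p+q)\in S.$$

The squared lengths of the last two vectors are $|p|^2+3|p+q|^2\mp2\sqrt3\,p\wedge q$, and all squared lengths in $S$ lie in $d^2\mathbb Z$. Adding and subtracting gives

$$12\,p\cdot q\in d^2\mathbb Z,\qquad 4\sqrt3\,p\wedge q\in d^2\mathbb Z .$$

The density is not constant, because $\Delta\log n=-4\pi$ away from the zeros. So $S$ contains some $p\neq0$, and the two conditions confine $S$ to a lattice. The bounded function $n$ is therefore periodic.

For a period $\gamma$, the meromorphic function $T_\gamma\psi/\psi$ has modulus one and is constant. Hence $\psi$ is a periodic field. It has $\langle n\rangle=1$, and $D[\psi]=0$ by (A4). Now (ii) applies. ∎

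Choose a real radial Schwartz function $K$ such that $\hat K$ vanishes exactly on $Z$ and $\hat K^2e^{-\pi|q|^2}\le W$. A sum of bump functions with small coefficients will do for $\hat K$. With $\chi(x)=\pi^{-1}(1+|x|)^{-3}$, define the local excess

$$\sigma=\chi*\sum_\alpha|K*(n_\alpha-1)|^2 .$$

Then $\langle\sigma\rangle\le D$ by (A4), and $\sigma(x+y)\le(1+|y|)^3\sigma(x)$.

**Lemma 2.** *If $\hat h\in C_c^\infty(\mathbb C\setminus Z)$, then*

$$|h*(n_\alpha-1)|\le C_h\,\sigma^{1/2},\qquad n_\alpha\le C(1+\sigma^{1/2}). \tag{A6}$$

*Every sequence of states with $\sigma(0)\to0$ has a subsequence converging locally uniformly to a pair in $\mathcal A^2$.*

*Proof.* Write $h=h_1*K$ with $h_1$ Schwartz. The Cauchy-Schwarz inequality with weight $\chi$ gives the first bound.

Every LLL field satisfies the mean value inequality $n(x)\le C\int_{|y|<1}n(x+y)\,d^2y$. Choosing $h\ge0$, positive on the closed unit disc and with spectrum in $|q|<d$, gives the second bound.

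If $\sigma(0)\to0$, the fields obey a common polynomial bound, and Montel's theorem gives a limit. By (A6) the limit is bounded and has $h*(n_\alpha-1)=0$ for all such $h$. Lemma 1 applies. ∎

**Two Abrikosov fields.** Let $M_L$ be the average over the disc $|x|\le L$. Call the pairs in the table that attain $\Phi(t)$ *optimal*.

**Lemma 3.** *For $t>0$, every pair in $\mathcal A^2$ has $\liminf_{L\to\infty}M_LU_t\ge\Phi(t)$, with equality exactly for the optimal pairs. The entries of the table are correct.*

*Proof.* Let $\Lambda_\alpha$ and $\rho_\alpha$ belong to $\theta_\alpha$. Put $\Gamma=\Lambda_1\cap\Lambda_2$ and $\Sigma=[\Lambda_1:\Gamma]\le\infty$. By (A3),

$$\lim M_L(n_1n_2)=\sum_{\gamma\in\Gamma}e^{-\pi|\gamma|^2}\rho_1(\gamma)\overline{\rho_2(\gamma)}. \tag{A7}$$

Take a sequence of radii realizing the lower limit. Along a subsequence, $[\phi,\psi]=\lim M_L(\bar\phi\psi)$ exists on the span of the translates of $\theta_1,\theta_2$ by $\Lambda_1+\Lambda_2$. This form is positive semidefinite and invariant under these translations.

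Consider the fields $T_\lambda\theta_2$, with $\lambda$ running over $\Lambda_1/\Gamma$. They are orthonormal, since they have different eigenvalues under $\Lambda_2$. Their overlaps with $\theta_1$ all have the same modulus, since $\theta_1$ is an eigenfunction of $T_\lambda$. Bessel's inequality gives

$$|[\theta_1,\theta_2]|\le\Sigma^{-1/2}.$$

The overlap is zero unless $\rho_1=\rho_2$ on $\Gamma$. If they do agree and $\Sigma<\infty$, the $T_\lambda\theta_2$ form a basis of the $\Sigma$-dimensional space of $\Gamma$-periodic fields that contains $\theta_1$. Then equality holds.

The group $\Gamma$ is invariant under $60^\circ$ rotations. It is therefore $\{0\}$ or a triangular lattice of spacing $d\sqrt\Sigma$, with $\Sigma\in\{1,3,4,7,9,\dots\}$. The vectors of $\Lambda$ of length $d\sqrt3$, and those of length $2d$, each form a single hexagon. So $\Sigma=3$ or $4$ would force $\Lambda_1=\Lambda_2$, which is impossible. The remaining cases are as follows.

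- If $\Sigma=1$ and $\rho_1=\rho_2$, the value is at least $\beta-2t$, with equality only for $\theta_1=\theta_2$.
- If $\Sigma=1$ and $\rho_1\neq\rho_2$, the lattices differ by a shift $s$ and the overlap is zero. By Poisson summation (A7) equals $\sum e^{-\pi|\lambda+s|^2}$. By (iii) this is at least $\beta_H$, with equality only for the honeycomb.
- If $\Sigma\ge7$ and the overlap is zero, the value is at least $2-\beta_7>\beta_H$.
- If $9\le\Sigma<\infty$ and the overlap is nonzero, the value is at least $1-2t/3$. This exceeds $\beta_H$ for $t\le0.11$, and it exceeds $\beta_7-2t/\sqrt7$ for $t\ge0.11$.
- If $\Sigma=7$ and the overlap is nonzero, the value is at least $\beta_7-2t/\sqrt7$, with equality for exactly one relative phase.

It remains to identify the last case. The vectors of $\Lambda$ of length $d\sqrt7$ form two hexagons, at angle $\arccos\frac{13}{14}$ to each other, which fixes the twist. If both fields vanish at the origin, then $\rho_1=\rho_2$ on $\Gamma$, because the odd index gives $\Gamma\cap2\Lambda_\alpha=2\Gamma$. Shifting $\theta_2$ by $s$ preserves this agreement exactly when $s\wedge\Gamma\subset\mathbb Z$, that is, when $s\in\Lambda_1+\Lambda_2$. This says that the two fields have a common zero. ∎

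Translations act on pairs modulo a common phase. Let $P$ be a translation-invariant probability measure on $\mathcal A^2$ modulo this phase. Then $\int U_t(0)\,dP=\int M_LU_t\,dP$ for every $L$. Fatou's lemma gives

$$\int U_t(0)\,dP\ge\Phi(t), \tag{A8}$$

with equality only if $P$ is carried by the optimal pairs.

**Proof of Theorem 1.** The pairs in the table give $e\le\beta+\delta\Phi(t)$. Take any sequence with $\mathcal E\le\beta+\delta\Phi(t)+o(\delta)$. Since $\langle U_t\rangle\ge-2t$, (A5) gives $\langle\sigma\rangle\le D=O(\delta)$.

Consider the law of $(T_{-x}\psi_1,T_{-x}\psi_2)$, modulo a common phase, with $x$ uniform in the cell. It is translation invariant. By Lemma 2, every subsequence of these laws has a further subsequence converging to an invariant measure $P$ on $\mathcal A^2$.

By (A6), $|U_t|\le C(1+\sigma)$, and $\langle\sigma\rangle\to0$. Hence $U_t$ is uniformly integrable and $\langle U_t\rangle\to\int U_t(0)\,dP$. Equations (A5) and (A8) now give $\mathcal E\ge\beta+\delta\Phi(t)+o(\delta)$, and they force equality in (A8). So every limit $P$ is carried by the optimal pairs. This is the statement about local structure, and $m$ converges by the same uniform integrability. ∎

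**Exact locking.** We now need errors that are small relative to $\langle|v|^2\rangle$. Put $V=\chi*|v|^2$.

**Lemma 4.** *For every $\epsilon>0$ there are $\eta,C>0$ such that, for every state, $X\le\epsilon V+C\sigma$ at each point where $X\le\eta$.*

*Proof.* Otherwise, after translation, there are states with $X_j(0)\to0$ and $X_j(0)>\epsilon V_j(0)+j\sigma_j(0)$. By Lemma 2, along a subsequence both components converge to one $\theta\in\mathcal A$.

The fields $v_j/\sqrt{X_j(0)}$ are bounded in $L^2(\chi)$. A subsequence converges, with a common polynomial bound, to an LLL field $\phi\in L^2(\chi)$. Then

$$\frac{n_1-n_2}{\sqrt{X_j(0)}}\ \longrightarrow\ u=\bar\theta\phi+\bar\phi\theta,\qquad |u(0)|=1 .$$

By (A6), $\hat u$ vanishes for $|q|<d$. We show that this forces $u=0$.

Let $B=A_{\theta\phi}$ and $B'=A_{\phi\theta}$. By (A1), $B+B'=0$ for $|q|<d$. For $\lambda\in\Lambda_\theta$,

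$$B(q+\lambda)=\rho(\lambda)e^{-i\pi\lambda\wedge q}B(q),\qquad B'(q+\lambda)=\rho(\lambda)e^{i\pi\lambda\wedge q}B'(q). \tag{A9}$$

Hence $B+e^{2\pi i\lambda\wedge q}B'=0$ on the disc $|q+\lambda|<d$.

If $q_0\notin\Lambda_\theta$, all three vertices $\lambda$ of a lattice triangle containing $-q_0$ satisfy $|q_0+\lambda|<d$. Their differences generate $\Lambda_\theta$, so the three factors $e^{2\pi i\lambda\wedge q_0}$ are not all equal. Thus $B=B'=0$ near $q_0$, and $B$ is supported on $\Lambda_\theta$.

Take $\hat h$ supported in $|q|<d$ and equal to one near $0$. Then $h*(\bar\theta\phi)$ is a polynomial in $L^2(\chi)$, so it is a constant $c$. Near the origin $B$ is therefore a point mass of weight $c$. By (A9) and (A3), $\bar\theta\phi=c|\theta|^2$. So $u=2\,\mathrm{Re}\,c\,|\theta|^2$, and $\mathrm{Re}\,c=0$ because $\hat u$ vanishes near $0$. This contradicts $|u(0)|=1$. ∎

**Lemma 5.** *For every $\eta>0$ there are $c,L_0>0$ such that, for pairs in $\mathcal A^2$ and $L\ge L_0$, the bound $M_LX<c$ implies $X<\eta$ throughout $|x|\le L$.*

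*Proof.* Take a sequence with $L\to\infty$ and $M_LX\to0$. We must show that $\max_{|x|\le L}X\to0$.

Let $\lambda$ be a shortest vector of $\Lambda_1$, and let $\mu$ be a shortest vector of $\Lambda_2$ nearest to it. Average $(n_1-n_2)e^{2\pi i\lambda\wedge x}$ over the disc, using (A3). All other frequencies stay a fixed distance from $\lambda$, so

$$\rho_1(\lambda)-\rho_2(\mu)\,\frac{J_1(2\pi r)}{\pi r}\to0,\qquad r=L|\lambda-\mu|.$$

The Bessel factor tends to $1$ as $r\to0$, has modulus less than $1$ for $r>0$, and decays at infinity. Hence $r\to0$ and $\rho_1(\lambda)-\rho_2(\mu)\to0$.

The twist angle is therefore $o(1/L)$. Each $\rho_\alpha$ is determined by its values on a basis, so the two series (A3) approach each other term by term, uniformly on $|x|\le L$. ∎

**Lemma 6.** *For every $\epsilon>0$ there is $C_\epsilon$ such that every state satisfies*

$$\langle X\rangle\le(2t_2+\epsilon)\langle|v|^2\rangle+C_\epsilon D .$$

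*Proof.* Pointwise,

$$X-2t_2|v|^2=n_1^2+n_2^2-2t_2(n_1+n_2)-2U_{t_2}.$$

By (A8), its integral against any invariant measure on $\mathcal A^2$ is at most $2\beta-4t_2-2\Phi(t_2)=0$. Averages of translates over growing discs accumulate only at invariant measures. Therefore

$$\limsup_{L\to\infty}\ \max_{\mathcal A^2}M_L(X-2t_2|v|^2)\le0 .$$

Fix $0<\epsilon<1$. Take $\eta$ from Lemma 4, then $c,L_0$ from Lemma 5, and then $L\ge L_0$ so large that the maximum above is less than $\epsilon c$. According as $M_LX<c$ or $M_LX\ge c$, each pair in $\mathcal A^2$ satisfies one of

$$\text{(a)}\quad\max_{|x|\le L}X<\eta,\qquad\qquad\text{(b)}\quad(1-\epsilon)M_LX<2t_2M_L|v|^2 .$$

Both conditions are open. By Lemma 2 there is $\sigma_0>0$ such that every state satisfies (a) or (b) on the disc centred at any point $x$ with $\sigma(x)<\sigma_0$.

In case (a), Lemma 4 applies throughout the disc. If instead $\sigma(x)\ge\sigma_0$, then (A6) gives $M_LX\le C\sigma(x)$. So on the disc centred at any point $x$,

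$$M_LX\le\frac{2t_2}{1-\epsilon}M_L|v|^2+\epsilon M_LV+C\big(M_L\sigma+\sigma(x)\big).$$

Average over $x$, use $\langle V\rangle=\langle|v|^2\rangle$ and $\langle\sigma\rangle\le D$, and rename $\epsilon$. ∎

**Proof of Theorem 2.** Define

$$w_c(\delta)=\sup_{v\neq0}\frac{\delta\langle X\rangle-(1+\delta)D}{2\langle|v|^2\rangle},$$

the supremum being over all states on all cells. It is convex in $\delta$, and $w_c(0)\le0$.

By (A5), some state has $\mathcal E<e_I$ when $w<w_c$. When $w>w_c$, we have $\mathcal E\ge e_I$, and equality requires $v=0$ and $D=0$. By (ii), $\psi_1=\psi_2$ is then an Abrikosov field.

The twisted pair has $D=0$, $\langle X\rangle=2(\beta-\beta_7)$ and $\langle|v|^2\rangle=2(1-1/\sqrt7)$. Hence $w_c\ge t_2\delta$ for all $\delta>0$. Lemma 6 gives $w_c\le(t_2+\epsilon/2)\delta$ whenever $\delta\le1/C_\epsilon$. This proves the limit.

Finally, at $\delta=2$ the interaction energy is

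$$\frac1{4\pi}\int_0^{2\pi}\big\langle|\psi_1+e^{i\varphi}\psi_2|^4\big\rangle\,d\varphi\ \ge\ \beta(2+m^2),$$

where we applied (ii) for each $\varphi$. Equality holds when both components are nonnegative multiples of one Abrikosov field, and such states realize every $m\in[0,1]$. The function $\beta(2+m^2)-2wm$ is minimized over $|m|\le1$ at $m=1$ exactly when $w\ge\beta$. So $w_c(2)=\beta$, and convexity gives $w_c\le\beta\delta/2$ for $0<\delta\le2$. ∎
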